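# Strict NP on Dense Graphs: A Uniform Algorithm and Its Exact Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sentence of *Strict NP* (SNP) asks for relations of any arity that satisfy a universal first-order condition. A uniform fixed-parameter algorithm for SNP is known on structures of bounded treedepth. We determine how far it extends among the hereditary graph classes of bounded clique-width. Our first result is a uniform algorithm, which also constructs the relations, for a parameter that we call nested width. It is bounded whenever treedepth, shrub-depth or modular-width is. Our second result is a dichotomy. A labelled well-quasi-ordered class of bounded clique-width has bounded nested width, so the algorithm applies. On the vertex-coloured graphs of any other hereditary class of bounded clique-width, some fixed SNP sentence has no polynomial-time algorithm unless $\mathsf{NP}\subseteq\mathsf{P/poly}$. The proof also confirms a conjecture of Daligault, Rao and Thomassé for classes of bounded clique-width.

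## 1 Introduction

An *SNP sentence* has the form $\varphi=\exists W_1\cdots\exists W_s\,\forall \bar x\,\psi$, where $\psi$ is quantifier-free. The relations $W_i$ form the *witness*. Their arity is unrestricted, so a witness can be a linear order or a tree on the vertex set. For example, SNP expresses that the queue number, the stack number, the twin-width or the boxicity is at most a given constant [9].

SNP properties are closed under induced subgraphs. On a well-quasi-ordered class, each of them therefore has finitely many obstructions and can be tested in polynomial time. This argument does not find the obstructions, gives no computable bound on their size, and produces no witness. Removing these defects has taken several steps. Bhore, Ganian, Montecchiani and Nöllenburg [1] handled $1$-queue layouts parameterized by treedepth. Depian, Fink, Ganian and Surianarayanan [8] handled stack and queue layouts parameterized by vertex integrity. Most recently, Depian, Ganian, Greilhuber, Gründel and Wietheger [9] gave one algorithm for all of SNP parameterized by treedepth, and observed that SNP is NP-hard at pathwidth two.

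These algorithms need sparse inputs, and none of them applies even to cographs. We ask on which dense classes SNP has a *uniform* algorithm, meaning a single algorithm with running time $f(|\varphi|)\cdot n^{O(1)}$ for a computable $f$. We answer this for all hereditary classes of bounded clique-width.

Our first result is a uniform algorithm parameterized by *nested width* (Section 3). It contains the theorem of [9] and covers bounded shrub-depth [13] and bounded modular-width. It starts from the idea behind the pruning lemma of [1]: among many equivalent pieces of a graph, a hypothetical solution treats some alike, and further pieces can be inserted by imitating those. In [1] the pieces are components attached to one separator. In a dense graph they may lie inside one another to unbounded depth, and we prove a Ramsey theorem for that setting. As in [9], the algorithm searches for positive and negative certificates at the same time. Using Ramsey's theorem to make a witness depend only on types also follows [2, 8, 9], and our induction on trees resembles that of Deuber [10].

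Our second result shows that nested width is the exact limit (Section 4). Dumas and Lopez [11] characterized the labelled well-quasi-ordered classes of bounded clique-width by the absence of path-like obstructions. We prove that excluding such obstructions yields a decomposition of bounded nested width, which can be computed efficiently. The proof borrows from the splits of Colcombet [6], the connected tree decompositions used by Bojańczyk and Pilipczuk [3], and the chains of Chudnovsky, Kim, Oum and Seymour [5]. It also shows that these classes lie in the well-quasi-ordered classes of Daligault, Rao and Thomassé [7], as those authors conjectured. We know of no earlier proof of this containment.

## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$, and $\mathrm{adj}(x,y)\in\{0,1\}$ for adjacency. The largest arity of a witness relation of $\varphi$ is $\mathrm{ar}(\varphi)\ge1$. A *coloured graph* is a graph with unary predicates. A class is *labelled wqo* if, for each finite set of colours, its coloured graphs are well-quasi-ordered by colour-preserving induced embeddings. It is *2-wqo* if this holds for two colours.

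**Clique-width.** The *classes* of a set $Z\subseteq V(G)$ are the maximal subsets of $Z$ whose vertices have the same neighbours outside $Z$. A $c$-expression of $G$ gives a rooted binary tree with leaf set $V(G)$ in which the leaves below any node have at most $c$ classes.

**Proposition 1 ([15]).** *Given a graph of clique-width $c$, a $(2^{3c+2}-1)$-expression can be computed in time $f(c)\cdot n^{O(1)}$ for a computable $f$.*

**Proposition 2 ([17]).** *A monadic second-order (MSO) formula on finite labelled ordered binary trees can be effectively translated into a tree automaton. Hence validity is decidable, and a satisfying assignment of set variables on a given tree can be found in linear time.*

**Nested width.** Let $\Gamma$ be a finite set of labels.

**Definition 1 (Model).** A *$0$-model* is a linearly ordered set of one or two labelled elements. An *$(h+1)$-model* on a set $V$ of labelled elements is a rooted tree with leaf set $V$ in which every inner node $t$ has at least two children and carries an $h$-model on the set of its children. This $h$-model is the *region* of $t$, and it has labels of its own.

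To *restrict* a $0$-model to a nonempty subset $U$, delete the other element. To restrict an $(h+1)$-model, delete the subtrees with no leaf in $U$, restrict each region to the remaining children, and suppress the nodes with one child. The child of a suppressed node takes its place in the region above. An *embedding* is an isomorphism onto a restriction, and its image is a *copy*. The *type* of a tuple is the isomorphism class of the restriction to its entries, with the entries named in order. There are finitely many types of each length, and embeddings preserve them.

We write $R[M_a]$ for the model whose root has region $R$ and which has the model $M_a$ below each $a\in R$. The definitions give the following.

**Observation 1.**

- (i) *Each $M_a$ embeds in $R[M_a]$. An embedding $e\colon R\to R'$ and embeddings $M_a\to M'_{e(a)}$ combine into an embedding $R[M_a]\to R'[M'_b]$.*
- (ii) *A tuple inside one $M_a$ has the same type there and in $R[M_a]$. Call any other tuple* spread. *The type of a spread tuple determines, and is determined by, the type of its projection to $R$ and the types of its subtuples in the models $M_a$.*

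A model *represents* a relational structure on its elements if membership of a tuple in each relation depends only on the type of the tuple. The table of this dependence is the *decoder*. The *nested width* of a structure is the least $w$ such that a $w$-model with at most $w$ labels represents it. An $h$-model can be viewed as an $(h+1)$-model whose tree is a star.

The following three parameters bound nested width.

- *Shrub-depth.* Make a tree-model binary and record at each node the depth of the node it came from. This gives a $1$-model.
- *Treedepth, for relations of any arity.* Add a common root to an elimination forest, attach to each vertex a leaf that stands for it, and proceed as for shrub-depth. Label the leaf by its depth and the relations on its root path. Types then determine ancestry, and hence all relations. The forest can be found in linear fixed-parameter time [16].
- *Modular-width.* In the modular decomposition, make the series and parallel nodes binary. Every node then has boundedly many children, and a $1$-model on them can store their adjacencies in its labels. This gives a $2$-model.

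**Codes.** The *code* of a model is an ordered binary tree. A $0$-model with two elements is coded by a root with two leaves, and a one-element model by a single node. The code of $R[M_a]$ arises from that of $R$ by identifying each leaf $a$ with the root of the code of $M_a$.

Thus every non-root node of the code of an $h$-model carries a list $(\ell_0,\dots,\ell_j)$, where $\ell_i$ is its label as an element of an $i$-model. Here $j=h$ at leaves and $j<h$ at inner nodes. Every binary tree with such lists is a code: the regions are recovered by cutting at the nodes with $j\ge h-1$. By induction on $h$, each type is defined on codes by a computable MSO formula.

**Lemma 1.** *Let $Q$ be a well-quasi-order. The $h$-models over $\Gamma$ whose elements are decorated from $Q$ are well-quasi-ordered by embeddings that do not decrease decorations.*

*Proof.* We use induction on $h$ and the argument of Nash-Williams [14]. The case $h=0$ follows from Dickson's lemma. For $h+1$, take a bad sequence $M_1,M_2,\dots$ in which each term is as small as possible given the earlier ones. Only finitely many terms are single leaves.

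The models below the children of the roots are well-quasi-ordered. Otherwise they contain a bad sequence $P_1,P_2,\dots$ taken from terms with indices $i_1<i_2<\cdots$, and then $M_1,\dots,M_{i_1-1},P_1,P_2,\dots$ is bad, contrary to minimality. Decorate each root region with these models. By induction one decorated region embeds in a later one. Observation 1(i) now contradicts badness. ∎

## 3 Parameterization by Nested Width

This section proves our algorithmic result.

**Theorem 1.** *There are a computable function $f$ and an algorithm with the following behaviour. Its input is an SNP sentence $\varphi$ and an $n$-element structure, given by an $h$-model over $\Gamma$ and a decoder. It decides $\varphi$ in time $f(|\varphi|,h,|\Gamma|)\cdot n$. If $\varphi$ holds, it outputs a witness in time $f(|\varphi|,h,|\Gamma|)\cdot n^{\mathrm{ar}(\varphi)}$.*

### 3.1 Algorithm Description

The *$p$-profile* of a model is the set of types of its tuples of length at most $p$. Equal profiles play the role that equivalent components play in [1]. Given a map $\Gamma'\to\Gamma$, a model over $\Gamma'$ *refines* the model obtained by applying the map to all its labels.

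**Definition 2 (Ramsey family).** A nonempty set $\mathcal F$ of $h$-models is *directed* if any two members embed in a common member. It is *$k$-Ramsey* if for all $B\in\mathcal F$ and $r$ there is $C\in\mathcal F$ with this property: for every $r$-colouring of the tuples of $C$ of length at most $k$, some copy of $B$ in $C$ has equal colours on tuples of equal type. A *Ramsey family* is directed and $k$-Ramsey for all $k$.

**Lemma 2.** *For all $h$, $\Gamma$ and $p\ge2$ there are a finite set $\Gamma'$, a map $\Gamma'\to\Gamma$, and finitely many Ramsey families of $h$-models over $\Gamma'$ such that:*

- *every $h$-model over $\Gamma$ is refined by a member of one of the families;*
- *the members of one family refine models with the same $p$-profile.*

We prove the lemma in Section 3.2, after deriving the theorem from it.

*Proof (of Theorem 1).* Extend the decoder arbitrarily to all types, so that every $h$-model over $\Gamma$ defines a structure. Call the model *positive* if that structure satisfies $\varphi$, and *negative* otherwise. Restrictions of positive models are positive. By Lemma 1, the minimal negative models have at most $p$ elements for some $p\ge2$. Hence the $p$-profile determines whether a model is positive. The algorithm does not know $p$.

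An *$m$-certificate* of $M$ is a refinement of $M$ over $\Gamma\times[m]$, together with a witness in which membership of a tuple depends only on its refined type. For fixed $m$, such a witness is described by one of finitely many tables.

We claim that for some $m$ every positive model has an $m$-certificate. Apply Lemma 2 and take $m\ge|\Gamma'|$. Let $B$ refine a positive model and lie in the family $\mathcal F$. Choose $C\in\mathcal F$ for $B$, with $k=\mathrm{ar}(\varphi)$ and $r=2^s$. The model refined by $C$ has the same profile, so it has a witness. Colour each tuple of $C$ by the set of witness relations containing it. On a suitable copy of $B$ these colours depend only on types. The restricted relations still satisfy $\forall\bar x\,\psi$, which proves the claim.

For $m=1,2,\dots$, the algorithm tests the following statement.

> $(\ast_m)$ Every $h$-model over $\Gamma$ has a negative restriction with at most $m$ elements or has an $m$-certificate.

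The small negative models are listed by brute force. Having an $m$-certificate is an MSO property of codes: take a disjunction over the tables, quantify existentially over the refined labels, and check $\psi$ on all tuples of leaves. So $(\ast_m)$ is decidable by Proposition 2. It holds for all large $m$, so the search ends. Its running time is a computable function of the parameters.

Once $(\ast_m)$ holds, a model is positive exactly if it has an $m$-certificate. Proposition 2 decides this for the input in linear time and returns a certificate. The refined type of a tuple is found by boundedly many lowest-common-ancestor and level-ancestor queries, each taking constant time after linear preprocessing. This yields the witness within the stated bound. ∎

The final value of $m$ also bounds the size of the minimal negative models. Hence the obstructions to $\varphi$ of any given nested width are computable.

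### 3.2 Proof of Lemma 2

We use induction on $h$. For $h=0$, give the elements of each model distinct labels. Each model then forms a Ramsey family by itself.

For $(h+1)$-models we treat the profiles in order of increasing size. One-element models form their own families, and since $p\ge2$ they share no profile with larger models. Fix a profile $\pi$ of larger models. Let $\mathcal S_1,\dots,\mathcal S_j$ be the families already built for profiles properly contained in $\pi$.

*Building the Families.* Let $M$ have profile $\pi$. Its *zone* is the set of inner nodes below which the model has profile $\pi$. Profiles grow towards the root, so the zone is a subtree containing the root.

Add a *sort* to the label of each element $a$ of the region of a zone node. If $a$ is in the zone, its sort is $0$ and we call it a *hole*. Otherwise its sort is an index $\sigma$ such that a member of $\mathcal S_\sigma$ refines the model below $a$. By Observation 1(ii), the profile of a region with its sorts determines the profile of the model below its node.

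Apply the induction hypothesis to $h$-models with sorts. Let $\mathcal R_1,\dots,\mathcal R_l$ be those of the resulting families that contain a refinement of such a zone region. Members of one $\mathcal R_i$ have the same profile, sorts included. So they all have at least two elements, and either all have no hole, all have one hole, or all have at least two holes.

Add the tag $(\pi,i)$ to the label of every element of every member of $\mathcal R_i$. For each resulting label $\ell$ of sort $\sigma\neq0$, let $\mathcal S^\ell$ be $\mathcal S_\sigma$ with the tag $\ell$ added to every leaf label. Constant tags do not affect Definition 2.

For $I\subseteq[l]$, let $\mathcal F_I$ be the smallest set that contains $R[M_a]$ whenever:

- $R\in\mathcal R_i$ for some $i\in I$;
- $M_a\in\mathcal F_I$ for each hole $a$;
- $M_a\in\mathcal S^\ell$ for each other element $a$, where $\ell$ is the label of $a$.

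If some $\mathcal R_i$ has at least two holes, we use the single set $I=[l]$. Otherwise every zone is a path. We then use one set $I$ for each hole-free family, consisting of its index and the indices of all one-hole families.

Every model of profile $\pi$ is refined by a member of one of these sets $\mathcal F_I$, and all their members refine models of profile $\pi$. It remains to show that each $\mathcal F=\mathcal F_I$ is a Ramsey family.

A zone node has *index* $i$ if its region was taken from $\mathcal R_i$. A tuple *belongs* to the lowest zone node above all its entries. By the tags, the type of a tuple determines the index of this node and whether the tuple is spread there. If it is not spread, the type also determines the label of the child containing it. Embeddings between members of $\mathcal F$ preserve zone nodes, indices and belonging.

*Directedness.* We use the following *root merge*. Suppose two members have root regions in the same $\mathcal R_i$. Embed both regions in one member of $\mathcal R_i$. Below each of its elements, put a permitted model that contains the at most two models required there. Both members embed in the result, with root sent to root. This needs only that the families permitted below the elements are directed.

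If some $\mathcal R_i$ has at least two holes, then $\mathcal F$ is directed, because any two members can be put into two holes. Otherwise we use induction on the total size of the two zones. If both roots are hole-free, apply the root merge. If, say, $M$ has a hole $a$ at its root, replace $M_a$ by a member that contains both $M_a$ and the other model. Thus $\mathcal F$ is directed, and root merges are always available.

*Colouring Nodes.* We first make zone nodes of equal index behave alike.

**Lemma 3.** *For all $M\in\mathcal F$ and $r$ there is $N\in\mathcal F$ such that, for every $r$-colouring of the zone of $N$, some copy of $M$ has equal colours on nodes of equal index.*

*Proof.* By iteration, it suffices to treat one index $i$ and two colours. Call a copy red or blue if all its nodes of index $i$ have that colour. We show that for all $A,B\in\mathcal F$, some $N\in\mathcal F$ always contains a red $A$ or a blue $B$. The induction is on the size of the zone of $A=R[A_a]$.

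Obtain $H$ from $A$ by replacing $A_a$, for each hole $a$, with a model that works for $A_a$ and $B$. Under any colouring, $H$ contains a blue $B$, or a copy of $A$ with the same root that is red except possibly at the root. If the root does not have index $i$, take $N=H$.

Otherwise build $N$ from $B$ bottom-up, performing a root merge with $H$ at every node of index $i$. Then $N$ contains a copy of $B$ in which each node of index $i$ is the root of a copy of $H$. If all these nodes are blue, we have a blue $B$. If one is red, its copy of $H$ contains a blue $B$ or a red $A$. ∎

*Colouring Tuples.* We show by induction on $k$ that $\mathcal F$ is $k$-Ramsey. The case $k=0$ is trivial. Fix $k\ge1$ and $r$. All tuples below have length at most $k$. Let $r'$ be the number of partial maps from their types to $[r]$.

**Lemma 4.** *For each $M\in\mathcal F$ there is $N\in\mathcal F$ such that, for every $r$-colouring of the tuples of $N$, there is a copy of $M$ in which the colour of a tuple depends only on its type and the node it belongs to.*

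*Proof.* We first achieve this for the tuples belonging to the root of $M=R[M_a]$, where $R\in\mathcal R_i$. For each label $\ell$, use directedness to choose a permitted model $B_\ell$ containing every $M_a$ with label $\ell$. Choose $R'\in\mathcal R_i$ for $R$, $k$ and $r'$ colours as in Definition 2. Let $b_1,\dots,b_n$ be its elements, and put $N=R'[N_b]$ for models $N_b$ specified below.

Given a colouring, we shrink $N_{b_1},\dots,N_{b_n}$ in this order to copies of the corresponding $B_\ell$. To shrink $N_b$, consider its tuples of length at most $k-1$ if $b$ is a hole, and at most $k$ otherwise. Colour each by the list of the colours of all its completions with elements currently remaining below the other children, including the empty completion. Pass to a copy of $B_\ell$ on which the list depends only on the type.

The number of lists depends only on the models $B_\ell$ and on the later $N_{b'}$. So suitable $N_b$ can be chosen beforehand, in the order $b_n,\dots,b_1$. For holes this uses that $\mathcal F$ is $(k-1)$-Ramsey.

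Now the colour of a tuple belonging to the root depends only on its projection to $R'$ and the types of its subtuples. Each tuple of $R'$ therefore induces a partial map from types to colours, recording the tuples that belong to the root and project to it. Pass to a copy of $R$ on which this map depends only on the type in $R'$. Tuples of equal type that belong to the root have projections of equal type, by Observation 1(ii) and the tags. Hence they have equal colours.

For the full statement, use induction on the size of the zone. Replace each $M_a$ below a hole by the model that the lemma gives for it. Apply the root case to the result, and then shrink inside each hole. ∎

Finally, let $B\in\mathcal F$. Take $N_1$ from Lemma 3 for $B$ and $r'$ colours, and $N_2$ from Lemma 4 for $N_1$. A colouring of the tuples of $N_2$ gives a copy of $N_1$ in which every zone node carries a partial map from types to colours. Within it there is a copy of $B$ in which nodes of equal index carry the same map. The type of a tuple determines the index of its node, and therefore its colour. So $\mathcal F$ is $k$-Ramsey, and Lemma 2 follows. ∎

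## 4 Classes of Bounded Clique-Width

We now identify the classes to which Theorem 1 applies. A *twisted path with $m$ colours* is a sequence of distinct vertices $x_1,\dots,x_n$, with colours $\gamma(x_i)\in[m]$ and a table $d\colon[m]^2\to\{0,1\}$, such that for all $i<j$,

$$\mathrm{adj}(x_i,x_j)\ne d(\gamma(x_i),\gamma(x_j))\iff j=i+1.$$

**Theorem 2.** *For a hereditary graph class $\mathcal C$ of bounded clique-width, the following are equivalent.*

- (a) *$\mathcal C$ is labelled wqo.*
- (b) *For every $m$, the twisted paths with $m$ colours in graphs of $\mathcal C$ have bounded length.*
- (c) *$\mathcal C$ has bounded nested width.*

*If they hold, one algorithm decides every SNP sentence $\varphi$ on the coloured graphs of $\mathcal C$ in time $f(|\varphi|)\cdot n^{O(1)}$, with $f$ computable. It outputs a witness in additional time $f(|\varphi|)\cdot n^{\mathrm{ar}(\varphi)}$. If they fail, some fixed SNP sentence cannot be decided on these graphs in polynomial time unless $\mathsf{NP}\subseteq\mathsf{P/poly}$.*

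### 4.1 The Dichotomy and Its Consequences

The main ingredient is the following lemma, proved in Section 4.2.

**Lemma 5.** *There is a computable function $g$ with the following property. Let $G$ be given with a $c$-expression, and suppose that every twisted path in $G$ with $c2^c$ colours has at most $D$ vertices. Then $G$ has nested width at most $g(c,D)$. A corresponding model and decoder can be computed in time $g(c,D)\cdot n^{O(1)}$, without knowing $D$.*

*Proof (of Theorem 2).* Lemma 5 shows that (b) implies (c). Vertex colours can be added to the labels, and there are finitely many decoders, so Lemma 1 shows that (c) implies (a). Under (b), the algorithm combines Proposition 1, Lemma 5 and Theorem 1.

Suppose that (b) fails. Initial segments of twisted paths are twisted paths, and $\mathcal C$ is hereditary. So for one $m$ and one table $d$, the class contains a graph that is a twisted path $x_1,\dots,x_n$, for every $n$. Colour it by $\gamma$ and mark its first and last vertex.

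An embedding of one such graph into another, say $y_1,\dots,y_{n'}$, sends $x_1$ to $y_1$. If it sends $x_i$ to $y_i$ for all $i\le j$, then it sends $x_{j+1}$ to a later vertex whose adjacency to $y_j$ disagrees with $d$. That vertex is $y_{j+1}$. The marks on the last vertices then force $n=n'$. So these graphs form an infinite antichain, and (a) fails.

For hardness, let $\mathrm{tw}(u,v)$ be the quantifier-free formula saying that $\mathrm{adj}(u,v)\neq d(\gamma(u),\gamma(v))$. Quantify over binary relations $L$ and $S$ subject to

$$\begin{aligned}
\mathrm{First}(u)\wedge u\ne v&\to L(u,v),\\
L(u,v)\wedge \mathrm{tw}(u,v)&\to S(u,v),\\
S(u,v)\wedge L(u,y)\wedge y\ne v&\to L(v,y).
\end{aligned}$$

The order and the successor relation of the path satisfy these rules. By induction along the path, any $L$ and $S$ satisfying them contain the order and the successor relation.

For some fixed set of tiles, it is NP-complete to decide whether a given row of $n$ tiles extends to an $n\times n$ tiling [12]. Write the row on the path using further colours, and quantify over one binary relation per tile. Require that each pair of vertices has exactly one tile, that the first row is the given one, and that tiles match along $S$ in both coordinates. These conditions are universal, and they can be met exactly when a tiling exists. With the twisted path of length $n$ as advice, this is a polynomial-time reduction. ∎

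We draw two consequences. The class $\mathrm{NLC}^F_k$ of [7] consists of the graphs built from vertices labelled in $[k]$ by two operations. One is a union that adds edges between its operands according to their labels. The other relabels by a map from a monoid $F$. By [7], this class is well-quasi-ordered if all $e,e'\in F$ satisfy $\mathrm{Im}(e\circ e')=\mathrm{Im}(e)$ or $\mathrm{Im}(e'\circ e)=\mathrm{Im}(e')$. It is conjectured there that every hereditary 2-wqo class lies in such a class.

**Corollary 1.** *This conjecture holds for classes of bounded clique-width.*

*Proof.* A hereditary 2-wqo class of bounded clique-width is labelled wqo [11]. By Theorem 2, its graphs are represented by $h$-models over some fixed $\Gamma$, for a fixed $h$.

Process the code bottom-up with labels in $\Gamma^{h+1}$. A leaf starts with its list. At a node with list $(\ell_0,\dots,\ell_j)$, take the union and then overwrite the first $j+1$ coordinates of every label by this list. Just before a union, coordinate $i$ of the label of $x$ is the entry $\ell_i$ of the highest node below the union, on the way to $x$, that has such an entry. The labels of a left vertex and a right vertex thus determine the type of the pair, and so the edges to add.

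Let $F$ consist of the identity and all maps that overwrite an initial segment of coordinates by constants. If $e$ overwrites at least as many coordinates as $e'$, then $e\circ e'=e$. So $F$ satisfies the condition. ∎

**Corollary 2.** *On coloured graphs, SNP is fixed-parameter tractable in $|\varphi|$ plus the nested width, even when no model is given. In particular, computing the twin-width is fixed-parameter tractable in the nested width.*

*Proof.* The construction in Corollary 1 bounds the clique-width by a computable function of the nested width $w$. By Theorem 2, twisted paths with $m$ colours and nested width at most $w$ have bounded length. The bound is computable: try increasing lengths until no such path exists. Now apply Proposition 1, Lemma 5 and Theorem 1. Twin-width at most $t$ is expressible in SNP [9], and twin-width is bounded by a computable function of clique-width [4]. ∎

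### 4.2 Proof of Lemma 5

Call a vertex set *narrow* if it has at most $c$ classes, and number the classes of each narrow set. A family $\mathcal P$ of disjoint narrow sets is *$w$-simple* if it carries a $w$-model with at most $w$ labels and the following property. For distinct $Z,Z'\in\mathcal P$, the adjacency of $x\in Z$ and $y\in Z'$ depends only on the type of $(Z,Z')$ and the class numbers of $x$ and $y$. Subfamilies of $w$-simple families are $w$-simple. We must show that the family of all singletons is $g(c,D)$-simple.

Let $\kappa$ colour a set $U$. A set $Z\subseteq U$ is a *$\kappa$-module* in $U$ if vertices of $Z$ with equal colour have the same neighbours in $U\setminus Z$. A *$\kappa$-split* of $Z$ is a partition into nonempty sets $Z_1,Z_2$ such that the adjacency of $x\in Z_1$ and $y\in Z_2$ depends only on $(\kappa(x),\kappa(y))$. A split for one colouring is a split for every finer one. We call $Z$ *rigid* if it has no split for the colouring by its own classes.

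*Gluing Models.* All our models come from one construction.

**Lemma 6.** *Let $\mathcal P$ be a family of disjoint narrow sets with union $U$, and let $\kappa$ colour $U$ with at most $2c$ colours. Take a rooted tree with leaf set $\mathcal P$ and no node with exactly one child, and let $U_s$ be the union of the leaves below $s$. Suppose that:*

1. *$U_s$ is a $\kappa$-module in $U$ for each inner node $s$;*
2. *each non-root node $s$ has a narrow set $Y_s\subseteq U_s$, which equals $U_s$ if $s$ is a leaf and contains every colour of $U_s$ otherwise;*
3. *for each inner node, the sets $Y_s$ of its children form a $w$-simple family.*

*Then $\mathcal P$ is $w'$-simple, where $w'$ is computable from $w$ and $c$.*

*Proof.* Use the given tree, with the models from (3) as regions. Choose a vertex in each class of each $Z\in\mathcal P$, and label $Z$ by the list of their colours. For each inner non-root node $s$, choose in $Y_s$ one vertex of each colour of $U_s$. Extend the label of each child $s$ in a region by three items: the adjacency table of that region, whether $s$ is a leaf, and the class numbers of the vertices chosen in $Y_s$.

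Let $x\in Z$ and $y\in Z'$, where $Z$ and $Z'$ lie below distinct children $s$ and $s'$ of a node. If $s$ is an inner node, replace $x$ by the chosen vertex of its class in $Z$, and then by the chosen vertex of the same colour in $Y_s$. By (1), its adjacency to $y$ is unchanged. Do the same for $y$. The labels give the class numbers of the resulting vertices in $Y_s$ and $Y_{s'}$, and the region then gives their adjacency. ∎

We will often use the special case of a tree of depth two:

> **(S)** If some members of a $w$-simple family are each partitioned into a $w$-simple family, the resulting family is $w'$-simple.

Here $\kappa(x)$ is the class number of $x$ in its original member, and $Y_s=U_s$.

*A Rigid Decomposition.* From now on we identify the nodes of a tree with the vertex sets below them.

**Lemma 7.** *There is a rooted tree $\mathcal T$ with root $V(G)$ and the singletons as leaves, in which every node is narrow and every non-root node is rigid. The children of each inner node form a $w_0$-simple family with at least two members, where $w_0$ is computable from $c$.*

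*Proof.* Take the binary tree of the $c$-expression. For a node $X$, let $\lambda_X$ colour $X$ by its classes. Divide $X$ repeatedly along $\lambda_X$-splits until none remains, and call the final sets the *pieces* of $X$.

In every set arising in this process, vertices of equal $\lambda_X$-colour have the same neighbours outside the set. So all these sets are narrow, and their classes are at least as coarse as $\lambda_X$. In particular, pieces are rigid.

If $X'$ is a child of $X$, then $\lambda_{X'}$ is finer than $\lambda_X$ on $X'$. Hence no $\lambda_X$-split cuts a piece of $X'$, and each piece of $X'$ lies in a piece of $X$. All pieces, together with $V(G)$, therefore form a laminar family. Let $\mathcal T$ be its tree.

Given a piece that is not a singleton, take the lowest $X$ of which it is a piece. Its children in $\mathcal T$ are pieces of the two children $X_1,X_2$ of $X$. Join the binary splitting trees of $X_1$ and $X_2$ under a common root, and colour $x\in X_i$ by $(i,\lambda_{X_i}(x))$. Two disjoint narrow sets form a simple family, as their adjacency table fits in a label. So Lemma 6 applies with $Y_s=U_s$. If $V(G)$ is not a piece, its own splitting tree handles its children in the same way. ∎

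*Induction on Rank.* For nodes $A\supseteq B$ of $\mathcal T$, let $\mathrm{rk}(A,B)$ be the number of classes of $A$ that meet $B$. This number cannot increase when $A$ moves up or $B$ moves down.

A *part* is a set $\mathcal I$ of inner nodes that forms a subtree. Its *frontier* $\partial\mathcal I$ consists of the children of its nodes that are not in $\mathcal I$. The part has *rank at least $\rho$* if $\mathrm{rk}(A,B)\ge\rho$ for all $A\supsetneq B$ in $\mathcal I$.

We prove by downward induction on $\rho$ that the frontier of every part of rank at least $\rho$ is $w_\rho$-simple, with $w_\rho$ computable from $c$ and $D$. For $\rho=c+1$ the part is a single node, and Lemma 7 applies. For $\rho=1$ and the part consisting of all inner nodes, we obtain the bound of Lemma 5.

Let $\mathcal I$ have rank at least $\rho$ and top node $A_0$. Mark $A_0$. Going downwards, mark $B\in\mathcal I$ if $\mathrm{rk}(B^+,B)=\rho$, where $B^+$ is the lowest marked proper anc￼estor of $B$. The *depth* of a mark is the number of marks above it.

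The *territory* of a mark consists of the mark and the unmarked nodes of $\mathcal I$ whose lowest marked ancestor it is. By monotonicity, a territory has rank at least $\rho+1$. Its frontier consists of marks and members of $\partial\mathcal I$, and it is $w_{\rho+1}$-simple.

Let $\kappa$ colour $A_0$ by its classes. For a mark $B\ne A_0$ we have $\rho\le\mathrm{rk}(A_0,B)\le\mathrm{rk}(B^+,B)=\rho$. So the classes of $A_0$ and those of $B^+$ induce the same partition of $B$. This gives:

> **(P)** $B$ contains exactly $\rho$ colours, and vertices of $B$ with equal colour have the same neighbours outside $B^+$.

By (S), it suffices to treat the members of $\partial\mathcal I$ inside one mark $U$ of depth one. From now on, marks and modules are taken inside $U$. By (P), every mark contains all colours of $U$.

*Closing Marks to Modules.* For a mark $B$, choose a vertex $r_\alpha\in B$ of each colour $\alpha$. Start with the set $B$. In each round, add every $y\in U$ outside the current set for which some $x$ in the set has
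$$\mathrm{adj}(x,y)\ne\mathrm{adj}(r_{\kappa(x)},y).$$
The final set $\mathrm{cl}(B)$ is the smallest $\kappa$-module containing $B$.

**Lemma 8.** *Let $B$ and $B'$ be marks.*

- (i) *$\mathrm{cl}(B)$ lies in a mark at most $D$ marks above $B$.*
- (ii) *Each node $Z\subseteq U$ of $\mathcal T$ that is disjoint from $B$ lies inside $\mathrm{cl}(B)$ or is disjoint from it.*
- (iii) *$\mathrm{cl}(B)$ and $\mathrm{cl}(B')$ are nested or disjoint.*

*Proof.* (i) Suppose that round $t$ adds a vertex. Tracing back gives $x_0\in B$ and $x_1,\dots,x_t$, where $x_j$ was added in round $j$ because of $x_{j-1}$. For $i<j-1$ we have $\mathrm{adj}(x_i,x_j)=\mathrm{adj}(r_{\kappa(x_i)},x_j)$, since otherwise $x_j$ would have been added earlier. Colour each vertex by its $\kappa$-colour and its adjacencies to the vertices $r_\alpha$. The sequence is then a twisted path with at most $c2^c$ colours, so $t<D$. By (P), a set inside a mark $A$ lies inside $A^+$ after one more round. The claim follows.

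(ii) Let $x\in Z\cap\mathrm{cl}(B)$ and $y\in Z\setminus\mathrm{cl}(B)$. Then $\mathrm{adj}(x,y)=\mathrm{adj}(r_{\kappa(x)},y)$. Since $r_{\kappa(x)}\notin Z$, this value depends only on $\kappa(x)$ and the class of $y$ in $Z$. Since $Z\subseteq A_0$, the class of $x$ in $Z$ determines $\kappa(x)$. If both sets were nonempty, they would split the rigid set $Z$.

(iii) If $B'\subseteq\mathrm{cl}(B)$ or $B\subseteq\mathrm{cl}(B')$, the closures are nested. Otherwise $B$ and $B'$ are disjoint, and by (ii) each is disjoint from the closure of the other. We show that $X=\mathrm{cl}(B')\setminus\mathrm{cl}(B)$ is a $\kappa$-module.

Let $x,x'\in X$ have equal colour. No vertex of $U$ outside $\mathrm{cl}(B')$ distinguishes them. For $y\in\mathrm{cl}(B)\cap\mathrm{cl}(B')$, pick $y^*\in B$ with the colour of $y$. Using that $\mathrm{cl}(B)$, $\mathrm{cl}(B')$ and again $\mathrm{cl}(B)$ are modules, we get
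$$\mathrm{adj}(x,y)=\mathrm{adj}(x,y^*)=\mathrm{adj}(x',y^*)=\mathrm{adj}(x',y).$$
So $X$ is a module containing $B'$. By minimality $X=\mathrm{cl}(B')$, and the closures are disjoint. ∎

*Assembling the Model.* By Lemma 8(ii), each closure is a union of at least two members of $\partial\mathcal I$. By Lemma 8(iii), the closures and the members of $\partial\mathcal I$ inside $U$ form a tree with root $U$. Its inner nodes are $\kappa$-modules. It remains to verify conditions (2) and (3) of Lemma 6 for this tree.

Fix a closure $F$. Choose a mark $B$ of maximum depth with $\mathrm{cl}(B)=F$, and let $A$ be the lowest mark containing $F$. Start with the family $\{A\}$. In each round, consider every mark in the family that meets $F$ and whose closure is not a proper subset of $F$. Replace it by the frontier of its territory.

A mark deeper than $B$ is inside $B$ or disjoint from $B$. If it meets $F$, it therefore lies in $F$, by Lemma 8(ii). Its closure is then a proper subset of $F$, by the choice of $B$. So no such mark is replaced. By Lemma 8(i), the process ends after at most $D+1$ rounds. By (S), the resulting partition $\mathcal N$ of $A$ is $w$-simple for some $w$ computable from $w_{\rho+1}$, $c$ and $D$.

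We find a suitable member of $\mathcal N$ in each child of $F$.

- *The child is a closure $F'=\mathrm{cl}(B')$.* The mark $B'$ is never replaced, so it lies in a mark $Y\in\mathcal N$. Since $Y$ meets $F$ and was not replaced, $F'\subseteq\mathrm{cl}(Y)\subsetneq F$. Hence $\mathrm{cl}(Y)=F'$. Thus $Y\subseteq F'$, and $Y$ is narrow and contains all colours.
- *The child is some $Z\in\partial\mathcal I$.* It lies in a member of $\mathcal N$. If that member were a mark, its closure would lie strictly between $Z$ and $F$, which is impossible. So $Z\in\mathcal N$, and we take $Y=Z$.

These sets form a subfamily of $\mathcal N$, so Lemma 6 applies. This completes the induction.

All steps are constructive. To find a $\kappa$-split, try each table $d$ on pairs of colours, and test strong connectivity of the digraph with an arc $x\to y$ whenever $\mathrm{adj}(x,y)\neq d(\kappa(x),\kappa(y))$. A nonempty proper subset with no outgoing arc is one side of a split, and every split arises this way. Marks and closures are computed directly from their definitions, which do not involve $D$. At each rank the territories are disjoint, and the model of each is computed once. The total time is $g(c,D)\cdot n^{O(1)}$, which proves Lemma 5. ∎

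## 5 Conclusions and Open Problems

Assume $\mathsf{NP}\not\subseteq\mathsf{P/poly}$. Among hereditary classes of bounded clique-width, SNP is then fixed-parameter tractable on coloured graphs exactly when the class is labelled wqo. In that case a single algorithm, with a computable running time, also finds the witness. Three questions remain.

1. Does Theorem 2 hold without a bound on the clique-width? The hardness proof does not use the bound. It would suffice to show that every hereditary class of unbounded clique-width contains arbitrarily long twisted paths with a fixed number of colours.
2. How fast must $f$ grow? As in [9], our function is computable, but the proof gives no closed-form bound.
3. Where is the frontier for uncoloured graphs? Our algorithm covers them, but the hardness proof uses colours.

## References

1. Bhore, S., Ganian, R., Montecchiani, F., Nöllenburg, M.: Parameterized algorithms for queue layouts. J. Graph Algorithms Appl. 26(3), 335–352 (2022). arXiv:2008.08288
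2. Bodirsky, M., Pinsker, M., Tsankov, T.: Decidability of definability. J. Symb. Log. 78(4) (2013)
3. Bojańczyk, M., Pilipczuk, M.: Definability equals recognizability for graphs of bounded treewidth. In: LICS (2016)
4. Bonnet, É., Kim, E.J., Thomassé, S., Watrigant, R.: Twin-width I: tractable FO model checking. J. ACM 69(1) (2022)
5. Chudnovsky, M., Kim, R., Oum, S., Seymour, P.: Unavoidable induced subgraphs in large graphs with no homogeneous sets. J. Comb. Theory B 118 (2016)
6. Colcombet, T.: A combinatorial theorem for trees. In: ICALP (2007)
7. Daligault, J., Rao, M., Thomassé, S.: Well-quasi-order of relabel functions. Order 27 (2010)
8. Depian, T., Fink, S.D., Ganian, R., Surianarayanan, V.: Linear layouts revisited: stacks, queues, and exact algorithms. In: ESA (2025). arXiv:2508.16319
9. Depian, T., Ganian, R., Greilhuber, J., Gründel, M., Wietheger, S.: A uniform algorithm for Strict NP on bounded-treedepth graphs. arXiv:2610.06561 (2026)
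10. Deuber, W.: A generalization of Ramsey's theorem for regular trees. J. Comb. Theory B 18 (1975)
11. Dumas, M., Lopez, A.: Well-quasi-ordered classes of bounded clique-width. arXiv:2601.18571 (2026)
12. van Emde Boas, P.: The convenience of tilings. In: Complexity, Logic, and Recursion Theory. Marcel Dekker (1997)
13. Ganian, R., Hliněný, P., Nešetřil, J., Obdržálek, J., Ossona de Mendez, P.: Shrub-depth: capturing height of dense graphs. Log. Methods Comput. Sci. 15(1) (2019)
14. Nash-Williams, C.St.J.A.: On well-quasi-ordering finite trees. Proc. Camb. Philos. Soc. 59 (1963)
15. Oum, S., Seymour, P.: Approximating clique-width and branch-width. J. Comb. Theory B 96(4) (2006)
16. Reidl, F., Rossmanith, P., Sánchez Villaamil, F., Sikdar, S.: A faster parameterized algorithm for treedepth. In: ICALP (2014)
17. Thatcher, J.W., Wright, J.B.: Generalized finite automata theory with an application to a decision problem of second-order logic. Math. Syst. Theory 2(1) (1968)
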